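\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}^*}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\title[Eigenvalue intersections and Wannier functions]
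{Eigenvalue intersections in polar coordinates\\[1mm]
and decrease of Wannier functions in graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Monaco and Panati on the decrease of
single-band Wannier functions in monolayer and bilayer graphene. The
eigenprojector of the band, although discontinuous at an intersection point,
is smooth there in polar coordinates. It therefore defines a line bundle on a
surface with boundary, and such a bundle is trivial. Any smooth unit section
gives a Wannier function with $|w(x)|\le C(1+|x|)^{-2}$. This pointwise bound
implies the original weighted $L^2$ estimate, and it holds for intersections
of every order.

\bigskip

\noindent\textsc{Keywords}: Wannier functions, graphene, band intersections,
Bloch bundle, blow-up.
\end{abstract}

\maketitle

\tableofcontents

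\section*{Introduction}

How well the electrons in a crystal can be localized depends on the geometry
of its Bloch eigenspaces. The link is made by Wannier functions, whose decrease
at infinity reflects the smoothness of the Bloch functions in the crystal
momentum. For an isolated band of a time-reversal symmetric Hamiltonian the
decrease can be made exponential \cite{Kohn,Nenciu}, and the same holds for
isolated groups of bands in dimension at most three \cite{BPCM,Panati}.
Graphene lies outside this theory. Its valence and conduction bands meet at the
Dirac points \cite{FW}, where the eigenprojector of either band is
discontinuous.

D.~Monaco and G.~Panati \cite{MP} studied a band that meets a neighbouring one
at finitely many points, with a separation of order $|q|^m$ at distance $|q|$
from the intersection. Here $m=1$ for monolayer and $m=2$ for bilayer graphene.
They attach an integer, the eigenspace vorticity, to a deformation of the
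Hamiltonian, and use it to select a canonical local model. Bessel asymptotics
show that the Wannier function of the model is $O(|x|^{-2})$
\cite[Theorem~4.3]{MP}. A comparison with the true Wannier function $w$
\cite[Theorem~4.4]{MP}, based on resolvent estimates, Kato--Nagy unitaries and
Triebel--Lizorkin embeddings, then leads to their main theorem
\cite[Theorem~4.5]{MP}: for a suitable choice of the Bloch function,
\begin{equation}\label{eq:L2}\tag{1}
\int_{\R^2}\di x\,|x|^{2\alpha}\,|w(x)|^2<\infty
\qquad\text{for every }0\le\alpha<1 .
\end{equation}

The same rate appears for isolated bands with non-zero Chern number, as
D.~Thouless predicted \cite{Thouless}. In that setting \eqref{eq:L2} was proved
by Monaco, Panati, Pisante and Teufel \cite{MPPT}. The pointwise bound was
obtained by Li, Dong, Ledwith and Khalaf \cite{LDLK} and, with full
asymptotics, by Becker, Tao and Yang \cite{BTY}. These results concern
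projectors that are smooth on the whole Brillouin torus, so they do not apply
to graphene.

In this paper we prove directly that the Bloch function can be chosen so that
\begin{equation}\label{eq:pointwise}\tag{2}
|w(x)|\le \frac{C}{(1+|x|)^{2}}\qquad\text{for all }x\in\R^2 ,
\end{equation}
see Theorem~\ref{thm:main}. This is the bound announced in the abstract of
\cite{MP}, and it implies \eqref{eq:L2}. We allow any $m\ge1$, and we do not
assume closeness to a model Hamiltonian.

The idea is to replace each intersection point by a circle of directions. The
Brillouin torus becomes a compact surface $\Sigma$ with boundary. By Taylor's
formula the eigenprojector is smooth on $\Sigma$, boundary included
(Section~\ref{sec:polar}). Since $\Sigma$ retracts onto a graph, there is a
Bloch function that is smooth on $\Sigma$ as well (Section~\ref{sec:global}).
Finally, every smooth function on $\Sigma$ has Fourier coefficients
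$O(|\gamma|^{-2})$ (Section~\ref{sec:decrease}). The vorticity, the canonical
models and the comparison theorem are bypassed, and no result of \cite{MP} is
used. The last Subsection, which is not part of the proof, recovers the bound
for the canonical models and shows that the exponent is optimal.

Each of the three steps has antecedents. That blowing up the parameter space
regularizes eigenvectors is a theorem of Kurdyka and Paunescu for analytic
symmetric matrices \cite{KP} (see also \cite{Rainer}), and blow-ups are applied
to a Bloch Hamiltonian in \cite{BQTWY}. We need only an elementary case, which
we prove. Pushing the topological obstruction into a point, by radial transport
or by trivializing the bundle off a disc, is the method of \cite{MPPT} and
\cite[Proposition~3.1]{BTY}. Bounding Fourier coefficients by finite
differences is classical \cite[Chapter~II]{Zygmund}. Our contribution is to
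observe that, on $\Sigma$, a band with intersections is no harder than an
isolated one.

\section{Basic concepts}\label{sec:basics}

In this Section we fix the notation and the hypotheses. Smooth means
$C^\infty$, with respect to the norm for maps into a Banach space. The letter
$C$ denotes constants whose value may change.

\subsection{Bloch Hamiltonians}

Let $\Gamma\subset\R^2$ be a lattice with closed fundamental parallelogram $Y$.
Let $\Gamma^*$ be the dual lattice, $\B$ a fundamental cell of $\Gamma^*$, and
$\T=\R^2/\Gamma^*$ the Brillouin torus. We consider $H_\Gamma=-\Delta+V$ in
$L^2(\R^2)$, where $V$ is real, $\Gamma$-periodic and $\Delta$-bounded with
relative bound zero.

We use the following standard facts of Bloch--Floquet theory
\cite[Section~XIII.16]{RS}. The fibre Hamiltonians
\[
H(k)=(-\iu\nabla_y+k)^2+V,\qquad k\in\R^2,
\]
are self-adjoint in $\Hi=L^2(Y)$ on the common domain
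$\Do=W^{2,2}(\R^2/\Gamma)$. They are bounded below, have compact resolvent, and
satisfy
\begin{equation}\label{eq:cov}
H(k+\lambda)=\eu^{-\iu\lambda\cdot y}\,H(k)\,\eu^{\iu\lambda\cdot y},
\qquad\lambda\in\Gamma^*.
\end{equation}
Their eigenvalues $E_0(k)\le E_1(k)\le\cdots$, listed with multiplicity, are
continuous functions on $\T$, the Bloch bands. By the Sobolev embedding, $\Do$
is continuously contained in $C(Y)$.

Let $\Lambda$ be a small circle around an eigenvalue $E$ of $H(k_0)$. For $k$
near $k_0$, the spectral projector on the bands passing through $(k_0,E)$ is
\begin{equation}\label{eq:riesz}
P_*(k)=\frac{\iu}{2\pi}\oint_\Lambda\di z\,(H(k)-z)^{-1}.
\end{equation}
The map $k\mapsto H(k)\in\Bo(\Do,\Hi)$ is a polynomial, and inversion of
operators is smooth. Hence $k\mapsto P_*(k)\in\Bo(\Hi,\Do)$ is smooth near
$k_0$.

\subsection{Bands with point intersections}

We fix a band $E_s$ and make the following hypothesis throughout.

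\begin{assumption}\label{ass}
There is a finite non-empty\footnote{The case of an isolated band is covered
too. Let $S$ consist of one arbitrary point. Then Proposition~\ref{prop:polar}
is immediate from \eqref{eq:riesz}, and the rest of the proof of
Theorem~\ref{thm:main} is unchanged.} set $S\subset\T$ such that:
\begin{enumerate}[(i)]
\item the eigenvalue $E_s(k)$ is simple for $k\notin S$;
\item for each $K\in S$ the eigenvalue $E_s(K)$ is double. If $E_{s'}$, with
$s'=s\pm1$, is the other band through it, there are an integer $m\ge1$ and
constants $c_1,c_2>0$ such that, for small $q$,
\begin{equation}\label{eq:gap}
c_1|q|^m\le|E_s(K+q)-E_{s'}(K+q)|\le c_2|q|^m .
\end{equation}
\end{enumerate}
The values of $s'$ and $m$ may depend on $K$.
\end{assumption}

\begin{rmk}[\textbf{Comparison with the original hypotheses}]\label{rmk:hyp}
Assumption~\ref{ass} is weaker than \cite[Assumption~4.1]{MP}. Items (i), (iii)
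and (iv) there give the multiplicities required above. Item (ii) there gives
\[
E_s(K+q)-E_{s-1}(K+q)=(v_++v_-)|q|^m+O(|q|^{m+1})
\]
with $v_\pm>0$ and $m\in\{1,2\}$, which implies \eqref{eq:gap}. Item (v), on
the existence of a deformation close to a canonical model, is not needed.
\end{rmk}

For $k\notin S+\Gamma^*$ let $P(k)$ be the eigenprojector of $H(k)$ for
$E_s(k)$, and set
\begin{equation}\label{eq:Q}
Q(k)=\eu^{\iu k\cdot y}\,P(k)\,\eu^{-\iu k\cdot y}\qquad\text{in }L^2(Y).
\end{equation}
By \eqref{eq:cov}, this rank-one orthogonal projector is $\Gamma^*$-periodic in
$k$. A \emph{Bloch function} for $E_s$ is a measurable map
$\psi\colon\T\setminus S\to\Hi$ such that $\psi(k)$ is a unit vector in
$\Ran Q(k)$. Its periodic part $u(k)=\eu^{-\iu k\cdot y}\psi(k)$ is then a
normalized eigenfunction of $H(k)$.

\section{Regularity of a singular family of projectors}\label{sec:polar}

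In this Section we show that the discontinuity of $Q$ disappears in polar
coordinates.

Choose disjoint discs of small radius $\varepsilon$ around the points of $S$.
In the disc around $K$ write $k=K+r\omega$, with
$\omega=(\cos\theta,\sin\theta)$.

\begin{df}[\textbf{Blown-up torus}]
The surface $\Sigma$ is obtained from $\T\setminus S$ by adding the circle
$\{r=0\}$ to each punctured disc, with
$(r,\theta)\in[0,\varepsilon)\times\R/2\pi\Z$ as smooth coordinates.
\end{df}

Thus $\Sigma$ is a compact connected surface with non-empty boundary, and its
interior is $\T\setminus S$. Smooth functions on $\T$ are smooth on $\Sigma$,
and so are functions such as $\eu^{\iu\theta}$ near a boundary circle.

\begin{prop}\label{prop:polar}
The family $Q$ extends to a smooth map $\Sigma\to\Bo(\Hi,C(Y))$ whose values
are rank-one orthogonal projectors in $\Hi$.
\end{prop}

\begin{proof}
Since $Y$ is bounded, multiplication by $\eu^{\pm\iu k\cdot y}$ is smooth in
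$k$, both on $\Hi$ and on $C(Y)$. It therefore suffices to treat $P$ locally,
as a map into $\Bo(\Hi,\Do)$. Away from $S$ it is smooth by \eqref{eq:riesz}.

Let $K\in S$, and let $P_*(K+q)$ be the projector \eqref{eq:riesz} on the bands
$E_s$ and $E_{s'}$. Apply $P_*(K+q)$ to a basis of $\Ran P_*(K)$ and
orthonormalize in $\Hi$. For small $q$ this gives an isometry $F(q)$ of $\C^2$
onto $\Ran P_*(K+q)$, smooth as a map into $\Bo(\C^2,\Do)$. Let $A(q)$ be the
traceless part of the smooth Hermitian $2\times2$ matrix $F(q)^*H(K+q)F(q)$.
Its eigenvalues are $\pm\|A\|$, where
\begin{equation}\label{eq:norm}
\|A\|=\bigl(\tfrac12\Tr A^2\bigr)^{1/2}=\tfrac12\,|E_s-E_{s'}| .
\end{equation}
Consequently, for $q\ne0$,
\begin{equation}\label{eq:P}
P(K+q)=\frac12\,F(q)\left(\Id\pm\frac{A(q)}{\|A(q)\|}\right)F(q)^*,
\end{equation}
with the plus sign if $s'=s-1$ and the minus sign if $s'=s+1$.

By the upper bound in \eqref{eq:gap}, the derivatives of $A$ of order less than
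$m$ vanish at $q=0$. Taylor's formula gives $A(r\omega)=r^mB(r,\theta)$, where
\begin{equation}\label{eq:B}
B(r,\theta)=\frac1{(m-1)!}\int_0^1\di t\,(1-t)^{m-1}
\bigl((\omega\cdot\nabla)^mA\bigr)(tr\omega)
\end{equation}
is traceless, Hermitian and smooth up to $r=0$. By the lower bound in
\eqref{eq:gap} and continuity, $\|B\|\ge c_1/2$ up to $r=0$. Hence
$\|B\|=(\frac12\Tr B^2)^{1/2}$ is smooth too. Replacing $A/\|A\|$ by $B/\|B\|$
in \eqref{eq:P} gives the required extension.
\end{proof}

\section{Existence of a global Bloch function}\label{sec:global}

In this Section we choose the phase of the Bloch function. The underlying fact
is the standard one that complex line bundles over a connected surface with
non-empty boundary are trivial. We include its proof in our case.

\begin{prop}\label{prop:section}
There is a Bloch function for $E_s$ which extends to a smooth map
$\psi\colon\Sigma\to C(Y)$.
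\end{prop}

\begin{proof}
Let $Z$ be a compact metric space and $\eta_t\colon Z\to\Sigma$, $0\le t\le1$,
a homotopy. Given a continuous map $v\colon Z\to\Hi$ with
$0\ne v(z)\in\Ran Q(\eta_0(z))$, we \emph{transport} it to
\[
Q(\eta_1(z))\cdots Q(\eta_{2/N}(z))\,Q(\eta_{1/N}(z))\,v(z)
\in\Ran Q(\eta_1(z)).
\]
This vector is continuous in $z$, and it never vanishes if $N$ is large.
Indeed, by uniform continuity consecutive projectors differ by less than $1$ in
norm, so each is injective on the range of the preceding one.

\emph{Step 1: a section on a graph.} The Voronoi cells of $S+\Gamma^*$ are
convex polygons, each containing exactly one point of $S+\Gamma^*$, in its
interior. Their edges form a finite graph $G\subset\T\setminus S$. At each
vertex choose a unit vector in the range of $Q$. Let $e\colon[0,1]\to G$ be an
edge, with chosen vectors $v_0$ and $v_1$ at its ends. Transporting $v_0$ along
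$\eta_t(z)=e(tz)$ gives a nowhere zero section $g(z)$ over the edge, with
$g(0)=v_0$. As $Q$ has rank one, $g(1)=\eu^{a}v_1$ for some $a\in\C$. The
sections $\eu^{-az}g(z)$ agree at the vertices, so they define a continuous
nowhere zero section $f_0$ over $G$.

\emph{Step 2: extension to $\Sigma$.} In polar coordinates about its centre,
each cell is given by $0\le r\le R(\theta)$ with $R$ continuous and positive.
The maps
\[
\eta_t(r,\theta)=\bigl((1-t)R(\theta)+tr,\ \theta\bigr)
\]
fix $G$, so they fit together into a homotopy on $\Sigma$. We have
$\eta_0(\Sigma)=G$ and $\eta_1=\mathrm{id}$. Transporting $f_0\circ\eta_0$
gives a continuous nowhere zero map $f\colon\Sigma\to\Hi$ with $Qf=f$.

\emph{Step 3: smoothing.} Using a fine partition of unity, choose a smooth map
$\tilde f\colon\Sigma\to\Hi$ with $\|\tilde f-f\|<\|f\|$ everywhere. Then
$\|Q\tilde f-f\|<\|f\|$, so $Q\tilde f$ never vanishes. By
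Proposition~\ref{prop:polar}, the Bloch function
$\psi=Q\tilde f/\|Q\tilde f\|_{\Hi}$ is smooth on $\Sigma$ with values in
$C(Y)$.
\end{proof}

\section{Decrease of Wannier functions in graphene}\label{sec:decrease}

We can now state and prove the main result. We use the normalization of
\cite{MP}.

\begin{df}
The \textbf{Wannier function} of a Bloch function $\psi$, with periodic part
$u$, is $w(x)=|\B|^{-1/2}\int_\B\di k\,\eu^{\iu k\cdot x}\,u(k,x\bmod\Gamma)$.
Equivalently,
\begin{equation}\label{eq:w}
w(y+\gamma)=\frac1{|\B|^{1/2}}\int_\B\di k\,\eu^{\iu k\cdot\gamma}\,\psi(k,y),
\qquad y\in Y,\ \gamma\in\Gamma .
\end{equation}
\end{df}

\begin{theorem}\label{thm:main}
Let $E_s$ be a Bloch band of $H_\Gamma$ satisfying Assumption~\ref{ass}, for
instance a band as in \cite[Assumption~4.1]{MP}. There is a Bloch function for
$E_s$, smooth on $\T\setminus S$, whose Wannier function satisfies
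\[
|w(x)|\le C\,(1+|x|)^{-2}\qquad\text{for all }x\in\R^2 .
\]
In particular $|x|^\alpha w\in L^2(\R^2)$ for every $0\le\alpha<1$.
\end{theorem}

\subsection{Fourier coefficients of functions on the blown-up torus}

The only remaining ingredient is the following estimate.

\begin{lemma}\label{lem:fourier}
Let $f$ be a $C^3$ map from $\Sigma$ to a Banach space, and set
$\hat f(\gamma)=\int_\B\di k\,\eu^{\iu k\cdot\gamma}f(k)$. Then
$\|\hat f(\gamma)\|\le C(1+|\gamma|)^{-2}$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $d(k)$ be the distance from $k$ to $S+\Gamma^*$. Near a point of $S$,
\[
\partial_{k_1}=\cos\theta\,\partial_r-r^{-1}\sin\theta\,\partial_\theta,
\qquad
\partial_{k_2}=\sin\theta\,\partial_r+r^{-1}\cos\theta\,\partial_\theta ,
\]
so each derivative in $k$ costs at most one factor $r^{-1}$. By compactness of
$\Sigma$,
\begin{equation}\label{eq:symbol}
\|f(k)\|\le C,\qquad
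\|\partial_k^\beta f(k)\|\le C\,d(k)^{-3}\quad\text{for }|\beta|=3 .
\end{equation}

The first bound settles the case $\gamma=0$. For $\gamma\ne0$ put
$h=\pi\gamma/|\gamma|^2$ and $\delta f(k)=f(k+h)-f(k)$. Since
$\eu^{-\iu h\cdot\gamma}=-1$, applying $\delta$ multiplies $\hat f(\gamma)$ by
$-2$. Therefore
\[
8\,\|\hat f(\gamma)\|\le\int_\B\di k\,\|\delta^3f(k)\| .
\]
The region $d(k)\le6|h|$ has area at most $C|h|^2$, and $\delta^3f$ is bounded
there. If $d(k)>6|h|$, then $d\ge d(k)/2$ on the segment from $k$ to $k+3h$, so
\eqref{eq:symbol} gives $\|\delta^3f(k)\|\le C|h|^3d(k)^{-3}$. Altogether
\[
\|\hat f(\gamma)\|\le C|h|^2+C|h|^3\int_{6|h|}^\infty\di r\,r^{-2}
\le C|h|^2=C\pi^2|\gamma|^{-2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take the Bloch function $\psi$ of Proposition~\ref{prop:section}. By
\eqref{eq:w} and Lemma~\ref{lem:fourier}, applied in the Banach space $C(Y)$,
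\[
\sup_{y\in Y}|w(y+\gamma)|\le C(1+|\gamma|)^{-2}.
\]
As $Y$ is bounded, this is the pointwise estimate. The weighted estimate
follows because $|x|^{2\alpha}(1+|x|)^{-4}$ is integrable on $\R^2$ for
$0\le\alpha<1$. \qed

\subsection{Canonical Wannier functions and optimality}

We end with two complements. The first is \cite[Theorem~4.3]{MP}. Fix $K\in S$,
$n\in\Z$, and an orthonormal basis $u_\pm\in\Do$ of the eigenspace of $E_s(K)$.
Let $\chi$ be a radial cutoff of class at least $C^3$, supported in a small
disc around $K$ and equal to $1$ near $K$. The \emph{$n$-canonical Wannier
function} $w_{\mathrm{can}}$ is given by \eqref{eq:w} with $\psi$ replaced by
\begin{equation}\label{eq:can}
\chi(r)\,\eu^{\iu k\cdot y}
\left(\frac{\eu^{\iu n\theta}+1}{2}\,u_+(y)
+\frac{\eu^{\iu n\theta}-1}{2\iu}\,u_-(y)\right).
\end{equation}

\begin{crl}
For every $n\in\Z$ one has $|w_{\mathrm{can}}(x)|\le C(1+|x|)^{-2}$.
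\end{crl}

\begin{proof}
Extended by zero, \eqref{eq:can} is a $C^3$ map from $\Sigma$ to $C(Y)$, so
Lemma~\ref{lem:fourier} applies.
\end{proof}

The second complement shows that no other choice of phase improves the
exponents in Theorem~\ref{thm:main} when the projector is discontinuous.

\begin{prop}
Suppose that $P(k)$ has no limit as $k\to K$, for some $K\in S$. This is always
the case if $m$ is odd at $K$. Then $|x|\,w\notin L^2(\R^2)$ for every Bloch
function of $E_s$. In particular, $w$ is not $O(|x|^{-p})$ for any $p>2$.
\end{prop}

\begin{proof}
Assume $|x|\,w\in L^2(\R^2)$. By \eqref{eq:w} and Parseval's identity,
$\psi\in W^{1,2}(\T;\Hi)$. Since $Q=|\psi\rangle\langle\psi|$, we have
$\|\partial_{k_j}Q\|\le2\|\partial_{k_j}\psi\|$ almost everywhere. Hence, near
$K$,
\[
\int_0^\varepsilon\frac{\di r}{r}\int_0^{2\pi}\di\theta\,
\|\partial_\theta Q(r,\theta)\|^2<\infty .
\]
By Proposition~\ref{prop:polar} the inner integral is continuous at $r=0$, so
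it vanishes there. Thus $Q(0,\theta)$ is constant and $P$ has a limit at $K$,
contrary to the hypothesis.

If $m$ is odd, \eqref{eq:B} gives $B(0,\theta+\pi)=-B(0,\theta)$. By
\eqref{eq:P}, the limits of $P$ along opposite rays then have orthogonal
ranges, so $P$ has no limit at $K$.
\end{proof}

\end{document}
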